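\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bbm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title{A Sharp Balance for the Information Flow from Open Quantum Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Information that leaves an open quantum system need not arrive in its environment, since it can be hidden in their correlations.
We determine how far such hiding can go when the test states are entangled with an idle reference.
For a maximally entangled state and its orthogonal complement, the trace distances available on the system side and on the environment side add up to at least one.
This holds in all dimensions and for every interaction with an initially pure environment, with equality exactly for erasure dynamics.
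The result fixes the smallest leakage with which an isometry can mask depolarizing noise, and settles the open two-qutrit case of that problem.
Without a reference, we give the exact range of the trace distance in the environment of an arbitrary qubit evolution, of which the known dephasing tradeoff is one boundary.
\end{abstract}

\maketitle

\section{Introduction}

Decoherence and memory effects are commonly described as a flow of information out of and back into an open system.
The criterion of Breuer, Laine and Piilo makes this picture quantitative through the trace distance between two test states~\cite{BLP}.
A decrease of this distance does not, however, reveal where the information has gone, and the distances in system and environment need not add up to the initial one~\cite{Wudarski}.

Dziewior \textit{et al.}~\cite{Dziewior} followed the information into the environment for a photonic qubit undergoing pure dephasing.
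They derived a tradeoff for this interaction and showed that phase information lost from the qubit is stored only in correlations.
They also asked how much can be said about the environment from observations on the system.
It is natural to look for an answer that does not depend on the interaction.

The no-hiding and no-masking theorems exclude that all information disappears into correlations~\cite{NoHiding,NoMasking}.
Mutual information with a reference even obeys an exact conservation law (see, e.g., Ref.~\cite{Buscemi}).
For the trace distance, there are information-disturbance estimates~\cite{KSW,HaydenWinter} and bounds on approximate masking~\cite{LiModi,LiShuZhu}, but these do not give the optimal balance.
The closest sharp result is due to Bai and Luo~\cite{BaiLuo}, who solved the reference-assisted problem when the input and both outputs are qubits.
They observed that qutrit outputs can hide more, and left the two-qutrit optimum open.

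In this work we find the optimal balance for all dimensions.
For a suitable pair of reference-assisted test states, the environment gains at least as much distinguishability as the system loses.
We illustrate this law with waveguide arrays, prove it, and identify all evolutions that saturate it.
We then return to test states without a reference and extend the tradeoff of Ref.~\cite{Dziewior} to arbitrary interactions.

\section{Tracing Information}

We quantify information by the trace distance
\begin{align}
D(\rho_1,\rho_2)=\tfrac12\|\rho_1-\rho_2\|_1=\max_{0\le T\le\id}\tr T(\rho_1-\rho_2).
\label{eq_TD}
\end{align}
An interaction with a pure initial environment is an isometry $V$ from an input space of dimension $d\ge2$ into $\mathcal H_S\otimes\mathcal H_E$.
It defines the channels $\Lambda_S(\rho)=\tr_E V\rho V^\dagger$ and $\Lambda_E(\rho)=\tr_S V\rho V^\dagger$.
The dimensions of $S$ and $E$ are arbitrary.
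If the environment starts in a mixed state, its purification is counted as part of $E$.

A pair of input states probes only one direction in state space.
To probe all directions at once we add an idle $d$-dimensional reference $R$, as is also done to witness memory effects~\cite{CKR}.
With $\ket\Phi=d^{-1/2}\sum_r\ket r\ket r$, our test states are
\begin{align}
\rho_1=\kb\Phi\Phi,\qquad \rho_2=\frac{\id-\kb\Phi\Phi}{d^2-1}.
\label{eq_test}
\end{align}
For a qubit, these are one Bell state and the equal mixture of the other three.
They are perfectly distinguishable, although the reference alone carries no information about which was prepared.
After the interaction, the information on the two sides is
\begin{align}
\I_S=D(\rho_1^{RS},\rho_2^{RS}),\qquad \I_E=D(\rho_1^{RE},\rho_2^{RE}).
\end{align}
With $\rho^S=\Lambda_S(\id/d)$ we have
\begin{align}
\rho_1^{RS}+(d^2-1)\rho_2^{RS}=d\,\id_R\otimes\rho^S,
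\label{eq_sum}
\end{align}
so that $(1-d^{-2})\I_S$ is the trace distance of $\rho_1^{RS}$ from the product of its marginals.
The same holds for $E$.

Our main result is that every isometry satisfies
\begin{align}
\I_S+\I_E\ge1 .
\label{eq_main}
\end{align}
For finite-dimensional $S$ and $E$, equality holds if and only if, up to an isometry on $S$,
\begin{align}
\Lambda_S(\rho)=p\,\rho\otimes\tau\;\oplus\;(1-p)\,\tau',
\label{eq_erasure}
\end{align}
with fixed states $\tau,\tau'$ and $p\in[0,1]$.
For such an erasure channel, $\I_S=p$ and $\I_E=1-p$.
Thus, for each value of $\I_S$, the smallest possible value of $\I_E$ is exactly $1-\I_S$.

\section{Waveguide Arrays}
\subsection{Dephasing}

In the array of Ref.~\cite{Dziewior}, the polarization is the system and the path is the environment.
The two polarizations generate path states $\ket{e_\mathrm H}$ and $\ket{e_\mathrm V}$ with overlap $\gamma$.
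At $\gamma=0$ the two diagonal polarizations are indistinguishable in both system and environment, so no analogue of Eq.~(\ref{eq_main}) holds for a single pair without a reference.

For the test states (\ref{eq_test}), $\rho_1^{RS}$ has eigenvalues $(1\pm|\gamma|)/2,0,0$, while
$\rho_1^{RE}-\id/2\otimes\rho^E=\sigma_z\otimes(\kb{e_\mathrm H}{e_\mathrm H}-\kb{e_\mathrm V}{e_\mathrm V})/4$.
This gives
\begin{align}
\I_S=\tfrac13\max\{2,\,1+2|\gamma|\},\quad \I_E=\tfrac23\sqrt{1-|\gamma|^2}.
\end{align}
The sum exceeds one whenever $|\gamma|<1$.

\subsection{Erasure and Full Transfer}

The bound is reached in an array of five identical waveguides with polarization-independent coupling $\kappa$.
Let $S$ be the central guide, with states H, V and vacuum, and let $E$ comprise the other guides.
The central mode has weight $1/3$ on each of the array modes with eigenvalues $0$ and $\pm\sqrt3\kappa$.
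A photon launched there therefore undergoes the channel (\ref{eq_erasure}) with
\begin{align}
p(t)=\tfrac19\big[1+2\cos(\sqrt3\kappa t)\big]^2 ,
\end{align}
which traverses the entire line $\I_S+\I_E=1$.

The endpoint $\I_E=1$ can also be reached with the path as the environment.
Reference~\cite{Dziewior} approached it numerically by adding polarization rotations, with a worst-case trace distance of $0.995$.
Their Hamiltonian family contains an exact solution with two guides,
\begin{align}
H'/J=\sqrt3(\sigma_z+\tau_x)+\sigma_z\tau_x+2\sigma_x\tau_z,
\end{align}
where the Pauli matrices $\tau_k$ act on the path.
The two couplings are $(\sqrt3\pm1)J$ and the rotation rates are $\pm2J$.
On the subspace $\sigma_z\tau_x=1$, $H'/J$ has eigenvalues $5$ and $-3$.
On $\sigma_z\tau_x=-1$ it equals $-1+2\sigma_x\tau_z$.
Hence at $Jt=\pi/4$ we obtain $e^{iH't}=-e^{i\pi/4}\sigma_z\tau_x\,\mathrm{SWAP}$, where the swap identifies the eigenbases of $\sigma_z$ and $\tau_x$.

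\section{Information Flow in Arbitrary Interactions}

To prove Eq.~(\ref{eq_main}), we bound $\I_S$ and $\I_E$ by two weights whose sum is fixed.
We may assume finite dimensions.
Indeed, $V$ is a norm limit of isometries into finite-dimensional product subspaces, and $\I_S,\I_E$ are continuous in $V$.
We also restrict $S$ and $E$ to the supports of $\rho^S$ and $\rho^E$.

Write $P=\rho_1^{RS}$, $P'=\rho_2^{RS}$ and $Q=\id_R\otimes\rho^S>0$, with spectral decompositions $P=\sum_ip_iP_i$ and $Q=\sum_jq_jQ_j$.
The weight of the system is
\begin{align}
w_S=\sum_{i,j}\frac{p_i^2}{p_i+q_j}\tr P_iQ_j ,
\label{eq_weight}
\end{align}
and $w_E$ is defined in the same way.

The global state $\ket\Psi=(\id\otimes V)\ket\Phi$ is pure.
By its Schmidt decomposition, $P_i\ket\Psi=E_i\ket\Psi$ for $p_i>0$, where $E_i$ is the spectral projector of $\rho^E$ with eigenvalue $p_i$.
Thus $\bra\Psi Q_jE_i\ket\Psi=p_i\tr P_iQ_j$, and
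\begin{align}
w_S=\bra\Psi\frac{\rho^E}{\rho^S+\rho^E}\ket\Psi ,
\end{align}
where $\rho^S$ and $\rho^E$ act on different factors and commute.
Exchanging $S$ and $E$ yields
\begin{align}
w_S+w_E=1 .
\label{eq_dual}
\end{align}
The same use of purity underlies the duality of conditional R\'enyi entropies~\cite{TCR}.

The sum in Eq.~(\ref{eq_weight}) is built from the Nussbaum--Szko\l a distributions of $P$ and $Q$~\cite{NS}.
Cheng and Liu bounded the error of binary state discrimination by weighted harmonic means of such distributions~\cite{ChengLiu}, and we take this choice of quantity from them.
Their bound gives $1-(1-d^{-2})\I_S\le(1+d^{-1})(1-w_S)$.
Together with Eq.~(\ref{eq_dual}), this yields only $\I_S+\I_E\ge d/(d+1)$.
To close the gap we construct a measurement that also exploits the constraint $P\le dQ$ contained in Eq.~(\ref{eq_sum}).

Define the generally non-Hermitian operators
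\begin{align}
G=\frac{d+1}{d}\sum_{i,j}\frac{p_i}{p_i+q_j}P_iQ_j,\qquad K=\id-G .
\end{align}
They satisfy $\tr PG=(1+d^{-1})w_S$ and $PG+GQ=(1+d^{-1})P$.
By Eq.~(\ref{eq_sum}), the latter relation is equivalent to
\begin{align}
PK+\frac1dKP=\frac{d^2-1}{d}\,GP' .
\label{eq_sylvester}
\end{align}
Next, set
\begin{align}
N=GG^\dagger+\frac{KK^\dagger+d\,K^\dagger K}{d^2-1}.
\label{eq_N}
\end{align}
On substituting $G=\id/d+X$, the terms linear in $X$ cancel and
\begin{align}
N=\frac{\id}{d}+\frac{d^2XX^\dagger+d\,X^\dagger X}{d^2-1}\ge\frac\id d .
\label{eq_N2}
\end{align}
Our measurement operator is
\begin{align}
T=G^\dagger N^{-1}G .
\end{align}
Since $N\ge GG^\dagger$, we have $0\le T\le\id$, so $T$ is admissible in Eq.~(\ref{eq_TD}).

The two errors of this measurement obey the operator bounds
\begin{align}
T&\le d\,G^\dagger G,\label{eq_err1}\\
\id-T&\le\frac{d^2KK^\dagger+d\,K^\dagger K}{d^2-1}.\label{eq_err2}
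\end{align}
The first follows from Eq.~(\ref{eq_N2}).
For the second, expanding $(G-N)^\dagger N^{-1}(G-N)\ge0$ gives $T\ge G+G^\dagger-N$.
Hence $\id-T\le KK^\dagger+N-GG^\dagger$, and we insert Eq.~(\ref{eq_N}).

Combining these bounds with Eq.~(\ref{eq_sylvester}), we find
\begin{align}
1-\I_S&\le\tr P(\id-T)+\tr P'T\nonumber\\
&\le\frac{d^2}{d^2-1}\tr K^\dagger\Big(PK+\frac{KP}d\Big)+d\tr G^\dagger GP'\nonumber\\
&=d\tr(K^\dagger+G^\dagger)GP'=d\tr GP' .
\label{eq_chain}
\end{align}
The trace of Eq.~(\ref{eq_sylvester}) shows that $\tr GP'=\tr(PK)/(d-1)$, and $\tr PK=1-(1+d^{-1})w_S$.
The same argument applies to $E$, so
\begin{align}
\I_S\ge\frac{(d+1)w_S-1}{d-1},\quad \I_E\ge\frac{(d+1)w_E-1}{d-1}.
\label{eq_separate}
\end{align}
Adding the two inequalities and using Eq.~(\ref{eq_dual}) proves Eq.~(\ref{eq_main}).
Both $\I_S$ and $w_E=1-w_S$ are determined by process tomography of the system, so neither lower bound on $\I_E$ requires access to the environment.

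\section{Types of Information Flow to the Environment}
\subsection{Minimal Information Flow}

The channel (\ref{eq_erasure}) has a dilation with two orthogonally flagged branches.
The input is handed to $S$ with probability $p$ and to $E$ otherwise.
All dilations agree up to an isometry on $E$, so $\I_S=p$ and $\I_E=1-p$.
We now show that no other evolution attains the bound.

Equality in Eq.~(\ref{eq_main}) forces equality throughout Eq.~(\ref{eq_chain}).
In particular,
\begin{align}
\tr P'G^\dagger(d\,\id-N^{-1})G=0 .
\end{align}
By Eq.~(\ref{eq_N2}), the range of $GP'$ then lies in $\mathcal Z=\ker X\cap\ker X^\dagger$.
We use block indices $1$ for $\mathcal Z$ and $2$ for $\mathcal Z^\perp$.
The operator $G$ is block diagonal with $G_{11}=\id/d$, and the second block row of $GP'$ vanishes.

The $22$ block of Eq.~(\ref{eq_sylvester}) reads $P_{22}K_{22}+K_{22}P_{22}/d=0$.
Evaluating it in an eigenbasis of $P_{22}\ge0$ gives
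\begin{align}
P_{22}K_{22}=K_{22}P_{22}=0 .
\end{align}
Since $P\ge0$, the range of $P_{21}$ is contained in that of $P_{22}$, and so $K_{22}P_{21}=0$.
The $21$ block of Eq.~(\ref{eq_sylvester}) now gives $P_{21}=0$.
The $12$ block then gives $P'_{12}=0$, and the $11$ block gives $P'_{11}=P_{11}$.
Finally, $P_{22}P'_{22}=P_{22}G_{22}P'_{22}=0$.
We conclude that
\begin{align}
P=P_0+P_+,\qquad P'=P_0+P_-,
\end{align}
with positive operators $P_0,P_+,P_-$ of mutually orthogonal supports.
On each sector, the two test states are either identical or perfectly distinguishable.

Let $\Pi_0$ and $\Pi_+$ project onto the supports of $P_0$ and $P_+$.
Equation~(\ref{eq_sum}) gives $Q^{-1/2}PQ^{-1/2}=d\,\Pi_++\Pi_0/d$.
Let $W_0=\id,W_1,\dots,W_{d^2-1}$ be the generalized Pauli unitaries on $R$.
They commute with $Q$ and satisfy $\sum_kW_k^\dagger PW_k=dQ$.
Therefore
\begin{align}
\sum_kW_k^\dagger\big(\Pi_++d^{-2}\Pi_0\big)W_k=\id .
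\label{eq_twirl}
\end{align}
On the range of $\Pi_+$, the term $k=0$ already exhausts the right-hand side.
All terms are positive, so $\Pi_+W_k\Pi_+=\Pi_0W_k\Pi_+=0$ for $k\neq0$.
For every operator $O$ on $R$ it follows that
\begin{align}
\Pi_+O\,\Pi_+=\frac{\tr O}{d}\,\Pi_+,\qquad\Pi_0\,O\,\Pi_+=0 .
\label{eq_KL}
\end{align}

Write orthonormal eigenvectors spanning the support of $P_+$ as $d^{-1/2}\sum_r\ket r\ket{s_{ra}}$.
The first relation in Eq.~(\ref{eq_KL}), a Knill--Laflamme condition~\cite{KL}, says that the $\ket{s_{ra}}$ are orthonormal.
They span a subspace $\mathcal S\cong\mathbb C^d\otimes\mathbb C^m$ of the system, on which $P_+=p\kb\Phi\Phi\otimes\tau$.
The second relation confines $\Pi_0$ to $\mathcal H_R\otimes\mathcal S^\perp$.
There, Eq.~(\ref{eq_twirl}) states that $d^2$ projectors sum to $d^2\id$, so $\Pi_0$ is the identity on this space.
Hence $P_0=Q\Pi_0/d$ has the form $(1-p)\,\id/d\otimes\tau'$.
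Thus $P$ is the Choi state of the channel (\ref{eq_erasure}), as claimed.

\subsection{Optimal Masking of Noise}

In channel masking~\cite{Honeycutt}, an isometry splits the output of an unknown channel into two shares, neither of which should reveal the channel.
Consider the identity and the depolarizing channel $\mathcal E_s(\rho)=(1-s)\rho+s\,\id/d$ with $0\le s\le1$.
The leakage of Ref.~\cite{BaiLuo} is
\begin{align}
L=\max_{B\in\{S,E\}}\tfrac12\|\Lambda_B\circ(\mathrm{id}-\mathcal E_s)\|_\diamond .
\end{align}
Using $\ket\Phi$ as the probe gives $L\ge s(1-d^{-2})\max\{\I_S,\I_E\}$, and the maximum is at least $1/2$ by Eq.~(\ref{eq_main}).

Conversely, erasure with $p=1/2$ has $L=\|\mathrm{id}-\mathcal E_s\|_\diamond/4$.
Writing $\mathcal E_1$ as the uniform mixture of the $d^2$ Pauli conjugations shows that $\|\mathrm{id}-\mathcal E_s\|_\diamond\le2s(1-d^{-2})$.
Whenever both shares have dimension at least $d+1$, we therefore obtain
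\begin{align}
\min_VL=\frac s2\Big(1-\frac1{d^2}\Big).
\label{eq_masking}
\end{align}
For $d=2$, the optimum with two qubit shares is about $0.4416\,s$~\cite{BaiLuo}.
Equation~(\ref{eq_masking}) shows that the two-qutrit optimum is $3s/8$ and that larger shares give no further advantage.

\subsection{Information Flow without a Reference}

We finally turn to the pure test states used in Ref.~\cite{Dziewior}.
Fix an orthogonal pair $\ket0,\ket1$, and let $D_E$ be its trace distance in the environment.
Let $D_S(\varphi)$ be the trace distance in the system for the complementary pair $(\ket0\pm e^{-i\varphi}\ket1)/\sqrt2$.
With $Y=\Lambda_S(\kb01)$,
\begin{align}
D_S(\varphi)=\tfrac12\|e^{i\varphi}Y+e^{-i\varphi}Y^\dagger\|_1 .
\end{align}
By Uhlmann's theorem~\cite{Uhlmann}, the root fidelity of the two environment states is $\|Y\|_1$.
The Fuchs--van de Graaf inequalities~\cite{FvdG} give
\begin{align}
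1-\|Y\|_1\le D_E\le\sqrt{1-\|Y\|_1^2}.
\label{eq_FvdG}
\end{align}
This step is standard, and the upper bound implies Englert's duality relation~\cite{Englert}.
It remains to express $\|Y\|_1$ through the trace distances in the system.

If $S$ is a qubit, the traceless operator $Y$ equals $(\vec a+i\vec b)\cdot\vec\sigma/2$ with real vectors $\vec a,\vec b$, and $D_S(\varphi)=|\vec a\cos\varphi-\vec b\sin\varphi|$.
Choose the origin of $\varphi$ at the maximum $v=\max_\varphi D_S(\varphi)$.
Then $\vec a\perp\vec b$ and $v=|\vec a|\ge|\vec b|$.
The singular values of $Y$ are $(|\vec a|\pm|\vec b|)/2$, so $\|Y\|_1=v$ and
\begin{align}
1-v\le D_E\le\sqrt{1-v^2}.
\label{eq_qubit}
\end{align}

Every point of this region occurs.
For $v\le u\le1$, take
\begin{align}
V\ket r=\sqrt u\,\ket r\ket{e_r}+\sqrt{1-u}\,\ket{1-r}\ket{f_r},\quad r=0,1,
\end{align}
with $\langle e_1|e_0\rangle=v/u$ and orthonormal $\ket{f_r}$ orthogonal to both $\ket{e_r}$.
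Then $Y=v\kb01$ and $D_E=1-u+\sqrt{u^2-v^2}$, which covers the interval (\ref{eq_qubit}).
The tradeoff of Ref.~\cite{Dziewior} is the upper boundary $u=1$, with $v=|\gamma|$.

For a system of any dimension, choose a unitary $U$ with $\tr U^\dagger Y=\|Y\|_1$.
The observables $O_\varphi=\operatorname{sgn}(e^{i\varphi}U+e^{-i\varphi}U^\dagger)$ have norm at most one.
Averaging over $\varphi$ on each eigenspace of $U$ gives $\langle e^{i\varphi}O_\varphi\rangle_\varphi=(2/\pi)U^\dagger$.
Since $D_S(\varphi)\ge\operatorname{Re}\tr e^{i\varphi}O_\varphi Y$, we obtain $\langle D_S\rangle_\varphi\ge(2/\pi)\|Y\|_1$, and hence
\begin{align}
D_E\ge1-\frac\pi2\,\langle D_S\rangle_\varphi .
\label{eq_pi}
\end{align}

The constant $\pi/2$ is optimal, even if the average is replaced by the maximum over all test pairs.
To see this, measure an input qubit along one of $m$ equally spaced equatorial axes chosen at random, and coherently copy the axis and the outcome to both $S$ and $E$.
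Then $D_E=0$, while the largest trace distance in $S$ is $\max_\varphi m^{-1}\sum_{k=1}^m|\cos(\varphi-\pi k/m)|$, which tends to $2/\pi$.

Let $\eta_S$ and $\eta_E$ denote the largest trace distances in $S$ and $E$ over all pairs without a reference.
Equation~(\ref{eq_qubit}) gives the sharp relation $\eta_S+\eta_E\ge1$ for a qubit system with any environment.
In general, Eq.~(\ref{eq_pi}) gives $\max\{\eta_S,\eta_E\}\ge2/(2+\pi)\approx0.389$, whereas erasure attains $1/2$.

\section{Conclusions and outlook}

We have shown that the reference-assisted information lost by an open system is at most the information gained by its environment, for every interaction and in every dimension.
Erasure is the only dynamics for which the two amounts coincide.
This determines the optimal masking of depolarizing noise and gives a tight guarantee about the environment from measurements on the system and its reference.
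For qubit systems without a reference, the dephasing tradeoff extends to the exact region (\ref{eq_qubit}).

Two questions remain open.
We have not been able to decide whether $\eta_S+\eta_E\ge1$ holds for systems of arbitrary dimension.
Our results also require access to the purification of a mixed environment.
Without it, a one-time pad can hide the input from both sides, and it would be interesting to find the optimal balance as a function of the initial randomness in the environment.

\begin{thebibliography}{99}
\bibitem{BLP} H.-P. Breuer, E.-M. Laine, and J. Piilo, Phys. Rev. Lett. \textbf{103}, 210401 (2009).
\bibitem{Wudarski} F. A. Wudarski and F. Petruccione, arXiv:1511.09279.
\bibitem{Dziewior} J. Dziewior, L. Ruscio, L. Knips, E. Meyer, A. Szameit, and J. D. A. Meinecke, arXiv:2103.11994.
\bibitem{NoHiding} S. L. Braunstein and A. K. Pati, Phys. Rev. Lett. \textbf{98}, 080502 (2007).
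\bibitem{NoMasking} K. Modi, A. K. Pati, A. Sen(De), and U. Sen, Phys. Rev. Lett. \textbf{120}, 230501 (2018).
\bibitem{Buscemi} F. Buscemi, arXiv:0901.4506.
\bibitem{KSW} D. Kretschmann, D. Schlingemann, and R. F. Werner, IEEE Trans. Inf. Theory \textbf{54}, 1708 (2008).
\bibitem{HaydenWinter} P. Hayden and A. Winter, arXiv:1003.4994.
\bibitem{LiModi} M.-S. Li and K. Modi, arXiv:1912.02419.
\bibitem{LiShuZhu} X. Li, X. Shu, and H. Zhu, arXiv:2507.19454.
\bibitem{BaiLuo} C.-M. Bai and Y. Luo, arXiv:2612.03461.
\bibitem{CKR} D. Chru\'sci\'nski, A. Kossakowski, and \'A. Rivas, Phys. Rev. A \textbf{83}, 052128 (2011).
\bibitem{TCR} M. Tomamichel, R. Colbeck, and R. Renner, IEEE Trans. Inf. Theory \textbf{55}, 5840 (2009).
\bibitem{NS} M. Nussbaum and A. Szko\l a, Ann. Stat. \textbf{37}, 1040 (2009).
\bibitem{ChengLiu} H.-C. Cheng and P.-C. Liu, arXiv:2606.06246, Theorem 4.2.
\bibitem{KL} E. Knill and R. Laflamme, Phys. Rev. A \textbf{55}, 900 (1997).
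\bibitem{Honeycutt} A. Honeycutt, H. Murray, and E. Chitambar, arXiv:2510.09456.
\bibitem{Uhlmann} A. Uhlmann, Rep. Math. Phys. \textbf{9}, 273 (1976).
\bibitem{FvdG} C. A. Fuchs and J. van de Graaf, IEEE Trans. Inf. Theory \textbf{45}, 1216 (1999).
\bibitem{Englert} B.-G. Englert, Phys. Rev. Lett. \textbf{77}, 2154 (1996).
\end{thebibliography}

\end{document}
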